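\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsfonts}

\advance\hoffset-20mm \advance\textwidth40mm

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\def\AA{{\mathbb A}}
\def\QQ{{\mathbb Q}}
\def\TT{{\mathbb T}}
\def\PP{{\mathbb P}}
\def\kk{{\Bbbk}}
\def\fg{{\mathfrak g}}
\def\reg{{\rm reg}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\sloppy

\title[A short proof of infinite transitivity]{Separating points by one function:\\
A short proof of three instances of infinite transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group action is infinitely transitive if any finite tuple of distinct
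points can be carried to any other such tuple of the same length.
Arzhantsev, Kuyumzhiyan, and Zaidenberg proved that the special automorphism
group acts in this way on the smooth loci of normal cones over flag
varieties, of non-degenerate affine toric varieties, and of suspensions, and
that all these varieties are flexible. We give a short self-contained proof
of their theorem. It rests on an elementary observation: the translates of
any one non-constant function separate the points of a dense orbit.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero.
Varieties are reduced and irreducible, toric varieties are normal, and flag
varieties have positive dimension.

Let $X$ be an affine variety. Its \emph{special automorphism group}
$\SAut(X)$ is generated by the one-parameter unipotent subgroups of
$\Aut(X)$. These subgroups are the flows $\exp(t\partial)$, $t\in\kk$, of
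the nonzero locally nilpotent derivations (LNDs) $\partial$ of $\kk[X]$; see
\cite[\S 1.5]{Fre}. The flow is given by
\begin{equation}\label{flow}
h(\exp(t\partial).x)=\sum_{k\ge0}\frac{t^k}{k!}\,(\partial^kh)(x),
\qquad h\in\kk[X],\ x\in X,
\end{equation}
and we write $\partial(x)\in T_xX$ for its velocity at $x$. If
$c\in\ker\partial$, then $c\partial$ is again an LND, called a
\emph{replica} of $\partial$.

\begin{definition}
A smooth point $x\in X$ is \emph{flexible} if the vectors $\partial(x)$,
where $\partial$ runs over all LNDs, span $T_xX$. If this holds on the whole
smooth locus $X_\reg$, then $X$ is called \emph{flexible}.
\end{definition}

Automorphisms of $X$ permute the LNDs by conjugation. Therefore a point is
flexible as soon as some automorphism moves it to a flexible one.

\begin{definition}
A group acts on a set \emph{infinitely transitively} if, for each $m\ge1$,
the ordered $m$-tuples of distinct elements form a single orbit.
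\end{definition}

\begin{definition}
Given an affine variety $Y$ and a non-constant $f\in\kk[Y]$, the
hypersurface $\{uv=f(y)\}\subseteq Y\times\AA^2$ is called a
\emph{suspension} over $Y$. Performing this construction one or more times
gives an \emph{iterated suspension}.
\end{definition}

Infinite transitivity for suspensions over $\AA^n$, $n\ge2$, is due to
Kaliman and Zaidenberg \cite[\S 5]{KZ}. Our aim is to reprove the following
result of Arzhantsev, Kuyumzhiyan, and Zaidenberg \cite[Theorem~0.2]{AKZ}.

\begin{theorem}\label{main}
Let $X$ be one of the following:
\begin{enumerate}
\item a normal affine cone over a flag variety $G/P$, with $G$ semisimple
and $P$ parabolic;
\item an affine toric variety of dimension at least $2$ which is
non-degenerate, i.e., has no non-constant invertible regular function;
\item an iterated suspension over a flexible affine variety $Y$ of positive
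dimension.
\end{enumerate}
Then $X$ is flexible, and $\SAut(X)$ is infinitely transitive on $X_\reg$.
\end{theorem}

In \cite{AKZ}, part~3 carries the further hypothesis that $Y=\AA^1$ or that
$\SAut(Y)$ is infinitely transitive on $Y_\reg$. We do not need it. The
supplements over non-closed fields \cite[Theorems~3.1 and~3.3]{AKZ} are
separate statements and are not considered here.

The original proof treats infinite transitivity by a different construction
in each class, and in parts~2 and~3 it derives flexibility from
transitivity. Soon afterwards Arzhantsev, Flenner, Kaliman, Kutzschebauch,
and Zaidenberg showed that flexibility always implies infinite transitivity
in dimension at least~$2$ \cite[Theorems~0.1 and~2.2]{AFKKZ}. The shortest
account of their method known to us is \cite[\S 2]{AKZ2}, where it is
adapted to smaller groups. It takes as input the theory of orbits of
algebraically generated groups \cite[Propositions~1.3, 1.5, and
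Corollary~1.11]{AFKKZ} and generic geometric quotients by one-parameter
subgroups. It then separates two points by invariants through a case
analysis, passes to $m$ points by induction, and ends with an induction on
stabilizers.

We also prove this implication, in Section~\ref{s-inf}, and we keep from
\cite{AFKKZ} the plan of separating points by invariants and then applying
replicas. The simplification comes from Lemma~\ref{sep}, which takes the
place of \cite[Lemma~2.10]{AFKKZ}. The functions whose translates fail to
separate two given points form an algebra stable under all LNDs. If this
algebra contains a non-constant function, one identity shows that it
contains all of $\kk[X]$ after inverting a single element. With this lemma
the proof needs no quotients, no structure theory of orbits, no case
analysis, and no stabilizers. A separation statement of this kind appears in
Donzelli's paper \cite[\S 3]{Do}, but there it is deduced from the theorem
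of \cite{AFKKZ}. Our use of a function $a$ with $\partial^2a=0$ recalls the
compatible pairs of Kaliman and Kutzschebauch~\cite{KK}. Replicas spanning a
tangent space of $X^m$ are used for complex surfaces by Andrist and
Arzhantsev \cite[\S 4]{AA}.

In Sections~\ref{s-flag}--\ref{s-susp} we check flexibility for the three
classes directly. Since all the varieties in question have dimension at
least~$2$, this proves Theorem~\ref{main}. The vector fields in these
sections are those of \cite{AKZ}, but only one point has to be moved. No
result of the papers discussed above is assumed; we quote only standard
facts on flag varieties and toric varieties, stated where they are used.

\section{Infinite transitivity on flexible varieties}\label{s-inf}

In this section $X$ is an affine variety, $A=\kk[X]$, and the group
$\Gamma=\SAut(X)$ acts diagonally on each power $X^m$. We prove the
following result of \cite{AFKKZ}.

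\begin{theorem}\label{inf}
If $X$ is flexible and $n=\dim X\ge2$, then $\Gamma$ is infinitely
transitive on $X_\reg$.
\end{theorem}

The first two lemmas are well known; cf.\ \cite{Ra}, \cite[\S 1]{AFKKZ}, and
\cite[Chapter~1]{Fre}.

\begin{lemma}\label{orb}
Let $z\in(X_\reg)^m$.
\begin{enumerate}
\item[{\rm a)}] If the velocities of LNDs at $z$ span $T_zX^m$, then
$\Gamma.z$ contains a nonempty open subset of $X^m$. In particular, a
flexible point has a dense orbit in $X$.
\item[{\rm b)}] If $\Gamma.z$ meets each of finitely many open subsets of
$X^m$, then it meets their intersection.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let the velocities of $\partial_1,\ldots,\partial_r$ span $T_zX^m$. The
morphism $\AA^r\to X^m$,
$(t_1,\ldots,t_r)\mapsto\exp(t_1\partial_1)\cdots\exp(t_r\partial_r).z$, has
surjective differential at $0$. So it is smooth, hence open, near~$0$.

b) It suffices to treat two open sets $W_0,W_1$. Take
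$z_i\in W_i\cap\Gamma.z$ and write
$z_1=\exp(\partial_1)\cdots\exp(\partial_r).z_0$. Under the morphism
$t\mapsto\exp(t\partial_1)\cdots\exp(t\partial_r).z_0$, the preimages of
$W_0$ and $W_1$ are nonempty open subsets of $\AA^1$, so they meet.
\end{proof}

\begin{lemma}\label{slice}
Let $\partial$ be an LND with kernel $K$, and let $\partial f\ne0$. Let $a$
and $b=\partial a$ be the last two nonzero terms of the sequence
$f,\partial f,\partial^2f,\ldots$ Then $A\subseteq K[a,1/b]$. In particular,
$K\ne\kk$ if $\dim X\ge2$.
\end{lemma}

\begin{proof}
Note that $b\in K$. If $\partial^{d+1}h=0$ with $d\ge1$, then
$c=\partial^dh\in K$, and $\partial^d$ kills $d!\,b^dh-ca^d$. The inclusion
follows by induction on $d$. If $K=\kk$, it gives $A=\kk[a]$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{sep}
Let $x\ne y$ be points of $X$ with $\Gamma.x$ dense, and let $f\in A$ be
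non-constant. Then $f(g.x)\ne f(g.y)$ for some $g\in\Gamma$.
\end{lemma}

\begin{proof}
Suppose, on the contrary, that $f$ lies in the subalgebra
$$
B=\{h\in A\mid h(g.x)=h(g.y)\ \text{ for all }g\in\Gamma\}.
$$
Every LND $\partial$ maps $B$ into itself: replace $g$ by
$\exp(t\partial)g$ and compare the coefficients of $t$ in~\eqref{flow}.
Since $f$ is not constant on $\Gamma.x$, some LND $\partial$ has
$\partial f\ne0$. Take $K,a,b$ as in Lemma~\ref{slice}. Then $a,b\in B$, and
applying the replicas of $\partial$ to $a$ gives
$$
cb=(c\partial)(a)\in B\qquad\text{for all } c\in K.
$$
Hence $A\subseteq K[a,1/b]\subseteq B[1/b]$. By density, $b(g.x)\ne0$ for
some $g\in\Gamma$. For this $g$ all functions in $A$ agree at $g.x$ and
$g.y$. So $x=y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inf}]
Choose LNDs $\partial_1,\ldots,\partial_n$ which are linearly independent at
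one smooth point, and so on a nonempty open set $U\subseteq X_\reg$. By
Lemma~\ref{slice} there are non-constant functions $f_k\in\ker\partial_k$.

Let $O\subseteq X^m$ be the orbit of an $m$-tuple of distinct smooth points.
Consider the open conditions
$$
x_i\in U,\qquad f_k(x_i)\ne f_k(x_j)
\qquad(1\le i,j\le m,\ \ i\ne j,\ \ 1\le k\le n).
$$
By Lemmas~\ref{orb},\,a) and~\ref{sep}, each of them holds somewhere on $O$.
By Lemma~\ref{orb},\,b), all of them hold at some $z=(x_1,\ldots,x_m)\in O$.
The replica
$$
\partial_{ik}=\prod_{j\ne i}\bigl(f_k-f_k(x_j)\bigr)\cdot\partial_k
$$
vanishes at every $x_j$ with $j\ne i$, and its value at $x_i$ is a nonzero
multiple of $\partial_k(x_i)$. Thus the velocities of the $\partial_{ik}$
form a basis of $T_zX^m=\bigoplus_iT_{x_i}X$. By Lemma~\ref{orb},\,a), $O$
contains a nonempty open subset of $X^m$. As $X^m$ is irreducible, any two
such orbits meet, and so coincide.
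\end{proof}

\section{Cones over flag varieties}\label{s-flag}

Let $Y=G/P$ be embedded in $\PP(V)$, and let $X\subseteq V$ be the cone
over~$Y$. We may assume that $X$ spans $V$ and that $G$ is simply connected.
Part~1 of Theorem~\ref{main} follows from the next statement, for which we
keep the argument of \cite[Proposition~1.1]{AKZ}.

\begin{theorem}\label{flag}
If the cone $X$ is normal, then it is flexible.
\end{theorem}

We use two classical facts. Normality of $X$ implies
$V^*=H^0(Y,\mathcal O_Y(1))$ \cite[Exercise~II.5.14]{Ha}, and for a simply
connected semisimple $G$ every line bundle on $G/P$ admits a
$G$-linearization~\cite{Po}. So the action of $G$ on $Y$ comes from a linear
action on $V$.

\begin{proof}
The connected group $P$ acts by a character on the line
$\kk v\subseteq X$ over the base point. This character is nontrivial, for
otherwise $gP\mapsto g.v$ would be a non-constant morphism from a projective
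variety to $V$. Hence it is surjective, and $X\setminus\{0\}$ is a single
$G$-orbit. Therefore $T_xX=\fg.x$ for $x\ne0$, where $\fg=\Lie G$.

The span of the nilpotent elements of $\fg$ is $G$-stable, so it is an
ideal. It contains the root vectors, so it equals $\fg$. Nilpotent elements
generate unipotent subgroups, and thus every $x\ne0$ is flexible. Finally,
$T_0X=V$, as the cone $X$ spans $V$. If the vertex is smooth, then $X=V$,
and translations show that the vertex is flexible too.
\end{proof}

\section{Affine toric varieties}\label{s-toric}

Let $N$ and $M$ be the lattices of one-parameter subgroups and of characters
of an $n$-dimensional torus $\TT$. Let $X=\Spec\kk[\sigma^\vee\cap M]$, where
$\sigma\subseteq N_\QQ$ is a pointed polyhedral cone. If $X$ is
non-degenerate, the rays of $\sigma$ span $N_\QQ$, since a character
orthogonal to $\sigma$ is invertible on~$X$. The following gives part~2 of
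Theorem~\ref{main}.

\begin{theorem}\label{toric}
If $X$ is non-degenerate, then it is flexible.
\end{theorem}

We use the standard charts \cite[Propositions~1.3.16 and~11.1.2]{CLS}. For
each face $\tau$ of $\sigma$, the variety $X_\tau=\Spec\kk[\tau^\vee\cap M]$
is a principal open subset $\{h\ne0\}$ of $X$. The smooth locus $X_\reg$ is
the union of those $X_\tau$ for which $\tau$ is generated by part of a basis
of $N$. We obtain LNDs from these charts by clearing denominators, as in
\cite[Proposition~3.5]{KPZ}. They are root derivations in the sense of
Demazure~\cite{Dem}, but the theory of roots is not needed.

\begin{proof}
Let $\tau$ be a face generated by the first $s$ vectors of a basis of $N$,
and let $z_1,\ldots,z_n$ be the characters forming the dual basis. Then
$$
\kk[X][1/h]=\kk[X_\tau]=\kk[z_1,\ldots,z_s,z_{s+1}^{\pm1},\ldots,z_n^{\pm1}].
$$
Being a unit of this ring, $h$ does not involve $z_1,\ldots,z_s$. Hence the
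derivations
$$
\partial_i=h^r\,\partial/\partial z_i,\qquad i=1,\ldots,s,
$$
are locally nilpotent. For large $r$ they preserve the finitely generated
algebra $\kk[X]$. On $X_\tau$ the flow of $\partial_i$ adds $th^r$ to $z_i$
and fixes the other coordinates. So every point of $X_\tau$, and hence every
smooth point of $X$, can be moved into $\TT=\{z_1\cdots z_s\ne0\}$.

It remains to see that the points of $\TT$ are flexible. Take for $\tau$ any
ray of $\sigma$, with primitive generator $\rho$. On $\TT$ the LND
$\partial_1$ is a nowhere vanishing multiple of $z_1\,\partial/\partial z_1$,
which is the invariant vector field given by $\rho\in N\otimes\kk=\Lie\TT$.
The generators $\rho$ span $\Lie\TT$, so these LNDs span every tangent space
of~$\TT$.
\end{proof}

\section{Suspensions}\label{s-susp}

Let $Y$ be an affine variety of dimension $n\ge1$, and let $f\in\kk[Y]$ be
non-constant. The ring $R=\kk[Y][u,v]/(uv-f)$ is spanned over $\kk[Y]$ by
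$1$ and the positive powers of $u$ and of $v$. The substitution
$u\mapsto f/v$ sends these to $\kk[Y]$-linearly independent elements of
$\kk[Y][v^{\pm1}]$. Thus $\kk[Y][v]\subseteq R\subseteq\kk[Y][v^{\pm1}]$, and
the suspension $X=\{uv=f(y)\}$ is a variety of dimension $n+1$ with
$\kk[X]=R$. Part~3 of Theorem~\ref{main} follows by iterating the next
result.

\begin{theorem}\label{susp}
If $Y$ is flexible, then so is $X$.
\end{theorem}

As in \cite[\S 5]{KZ} and \cite[\S 3.2]{AKZ}, we extend an LND $\delta$ of
$\kk[Y]$ by $\delta u=\delta v=0$ and put
$$
\delta'=v\delta+\delta(f)\frac{\partial}{\partial u},\qquad
\delta''=u\delta+\delta(f)\frac{\partial}{\partial v}.
$$
The derivation $\delta'$ kills $uv-f$, is locally nilpotent on $\kk[Y][v]$,
and sends $u$ into $\kk[Y][v]$. So it defines an LND of $R$, and by symmetry
so does $\delta''$.

\begin{proof}
Let $x=(y,u_0,v_0)\in X_\reg$. The space $T_xX$ has dimension $n+1$ and is
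the kernel of the form $v_0\,du+u_0\,dv-d_yf$ on $T_yY\oplus\kk^2$. Hence
$y\in Y_\reg$ and this form is nonzero.

We first move $x$ so that $v_0\ne0$. If $u_0\ne0$, interchange $u$ and $v$.
If $u_0=v_0=0$, then $d_yf\ne0$, and flexibility of $Y$ gives an LND $\delta$
with $(\delta''v)(x)=(\delta f)(y)\ne0$. The flow of $\delta''$ then takes
$x$ off $\{v=0\}$.

Next we arrange that $d_yf\ne0$ as well. The automorphism
$\exp(\delta'/v_0)$ preserves $\{v=v_0\}$ and acts there on the coordinate
$y$ as $\exp(\delta)$. So we may replace $y$ by any point of $\SAut(Y).y$.
This orbit is dense by Lemma~\ref{orb},\,a), and therefore contains a point
where $df\ne0$.

Now $x$ is flexible, by the same count as in \cite[\S 3.4]{AKZ}. The vectors
$\delta'(x)$ lie in $\ker dv$ and project to the vectors $v_0\delta(y)$,
which span $T_yY$. So they span a subspace of $\ker dv$ of dimension at
least $n$. For an LND $\delta$ with $(\delta f)(y)\ne0$, the vector
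$\delta''(x)$ lies outside $\ker dv$. Together these vectors span $T_xX$.
\end{proof}

Theorems~\ref{flag}, \ref{toric}, and~\ref{susp}, combined with
Theorem~\ref{inf}, prove Theorem~\ref{main}.

\end{document}
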